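\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bl}{{\mathbf 1}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dif}{\operatorname{Diff}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{say}[subsection]{}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Exceptional hypersurface singularities]
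{Exceptional hypersurface singularities, Newton polytopes and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of the theorems of Ishii and Prokhorov on
exceptional hypersurface singularities. The finiteness of the set of
weights is deduced from the fact that no proper face of the Newton
polytope meets the unit cube. The $3$-dimensional exceptional
singularities of the Brieskorn type are determined by one argument for
all types, which uses coordinate projections and no complements.
\end{abstract}
\maketitle

\section{Introduction}
Exceptional singularities first appeared in Shokurov's work on flips
\cite{Sh1}. Among Du Val singularities they are $E_6$, $E_7$ and $E_8$.
Ishii and Prokhorov \cite{IP} extended this picture to non-degenerate
canonical hypersurface singularities of higher dimension. After a
reduction to the weighted homogeneous case, they obtained two main
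results:
\begin{enumerate}
\item[(1)]
in each dimension the exceptional singularities of this kind have only
finitely many weights \cite[Theorem 4.5]{IP};
\item[(2)]
the exceptional canonical singularities
$x_1^{a_1}+\dots+x_4^{a_4}=0$ form an explicit list
\cite[Theorem 5.1]{IP}.
\end{enumerate}
Their proof of (1) constructs a plt blow-up and an lc blow-up, shows
that the two are not isomorphic, and appeals to a uniqueness theorem for
lc blow-ups. Their proof of (2) starts from Shokurov's theorem on
$1$-, $2$-, $3$-, $4$- and $6$-complements on surfaces \cite{Sh2} and
then inspects the complements of the log del Pezzo surfaces in two long
tables. Kudryavtsev \cite{Ku} applied the method of complements to more
general $3$-dimensional hypersurfaces. Boundedness results for arbitrary
exceptional singularities are now known \cite{Mo}, \cite{HLS}, and they
depend on Birkar's theorems on Fano varieties.

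The purpose of this paper is to prove (1) and (2) without these tools.
For (1) the only geometric input is the toric resolution. For (2) we use
in addition the connectedness theorem and inversion of adjunction. No
statement of \cite{IP} is assumed.

Several ideas are borrowed. The passage to a subsequence in
Theorem~\ref{finite} is a shortened form of the one in \cite{IP}; the
gain comes from Lemma~\ref{cube}, which takes the place of the whole
study of blow-ups. Bounding log-canonical thresholds by a projection
and a connectedness or vanishing theorem is a method of Pukhlikov
\cite{Pu}, Cheltsov--Park \cite{CP} and de Fernex--Ein--Musta\c{t}\u{a}
\cite{dFEM}. Related estimates for Brieskorn and other weighted
hypersurfaces, aimed at K\"ahler--Einstein metrics, are found in
\cite{BGK} and \cite{ST}. In the weighted case there is no general
projection, and a coordinate projection may create components with large
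coefficients. We get around this by bounding the coefficients before
projecting and truncating them afterwards.

In \S 3 we prove (1), allowing log-canonical singularities as well. In
\S 4 we prove the form of Prokhorov's criterion that we need, and note
that it also gives the reduction to the weighted homogeneous case. In
\S 5 we prove (2).

\section{Preliminaries}
We work over $\bC$ and follow \cite{KM} for the terms lc, klt and plt.
Power series are convergent, and hypersurfaces lie in $\bC^n$ with
$n\ge 3$. Over a germ $(X,0)$ we only count divisors whose center
contains $0$.

\begin{defn}
A normal lc singularity $(X,0)$ is \textsl{exceptional} if, for every
boundary $D$ such that $(X,D)$ is lc, at most one exceptional divisor
over $X$ has discrepancy $-1$ with respect to $D$.
\end{defn}

\begin{say}\label{two}
If two divisors of discrepancy $-1$ meet on a log resolution, then
repeated blow-ups, beginning with a component of their intersection,
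produce infinitely many divisors of discrepancy $-1$. This is how
non-exceptionality will be detected.
\end{say}

\begin{say}
Let $M(f)\subset\bZ^n_{\ge0}$ be the set of exponents of the monomials
of a power series $f$, and let
$\Gamma_+(f)=\conv M(f)+\bR^n_{\ge0}$. For $\bq\in\bR^n_{\ge0}$ put
$\bq(f)=\min_{m\in M(f)}\langle\bq,m\rangle$, and let $f_\bq$ be the sum
of the terms at which the minimum is attained. We call $f$
\textsl{non-degenerate} if each $f_\bq=0$ defines a smooth, possibly
empty, hypersurface of the torus. A \textsl{weight} is a primitive
vector $\bp\in\bZ^n_{>0}$, and $f$ is \textsl{weighted homogeneous} of
weight $\bp$ if $f=f_\bp$. In that case $\Delta(f)=\conv M(f)$ is the
\textsl{Newton polytope}. We write $\be_1,\dots,\be_n$ for the unit
vectors and $\bl$ for their sum.
\end{say}

\begin{say}\label{toric}
Let $X=\{f=0\}$, where $f$ is non-degenerate, weighted homogeneous and
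divisible by no $x_i$. Take a regular fan $\Sigma$ with support
$\bR^n_{\ge0}$ such that $\bq\mapsto\bq(f)$ is linear on each cone. Let
$\nu\colon T\to\bC^n$ be the corresponding toric morphism, $D_\bq$ the
divisor of the ray with primitive generator $\bq$, and $X'$ the proper
transform of $X$. By \cite[\S 10]{Va}, $X'$ is smooth and
$X'+\sum D_\bq$ has simple normal crossings. On the orbit of a cone
$\tau\in\Sigma$ the equation of $X'$ is $f_\bq$ divided by a monomial,
for $\bq$ in the relative interior of $\tau$. So $X'$ meets this orbit
unless $f_\bq$ is a monomial.

Put $H_i=\{x_i=0\}$. From $K_T+\sum D_\bq=\nu^*(K_{\bC^n}+\sum H_i)$ we
get, for every $u\in\bQ^n$,
\begin{equation}\label{pull}
\nu^*\Bigl(K_{\bC^n}+X+\sum(1-u_i)H_i\Bigr)
=K_T+X'+\sum\bigl(1+\bq(f)-\langle\bq,u\rangle\bigr)D_\bq .
\end{equation}
If $X$ is normal, restriction to $X'$ shows that, with respect to
$B_u:=\sum(1-u_i)H_i|_X$, each component of $D_\bq\cap X'$ has
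discrepancy
\begin{equation}\label{disc}
\langle\bq,u\rangle-\bq(f)-1 .
\end{equation}
\end{say}

The next two standard results are not needed in \S 3.

\begin{prop}[Inversion of adjunction, {\cite[5.50, 5.51]{KM}}]\label{inv}
Let $Z$ be a reduced Cartier divisor on a normal Gorenstein variety $U$,
and $B$ an effective $\bQ$-Cartier divisor with no component in $Z$.
Then $(U,Z+B)$ is plt near $Z$ if and only if $Z$ is normal and
$(Z,B|_Z)$ is klt.
\end{prop}

In particular, if $\{f=0\}$ is canonical at $0$ and is not a coordinate
hyperplane, then
\begin{equation}\label{can}
\langle\bq,\bl\rangle>\bq(f)\qquad\text{for all nonzero }
\bq\in\bZ^n_{\ge0},
\end{equation}
since for primitive $\bq$ the difference is a log discrepancy of the plt
pair $(\bC^n,\{f=0\})$.

\begin{prop}[Connectedness, {\cite[17.4]{Ko}}]\label{conn}
Let $V$ be a normal projective variety and $B$ an effective
$\bQ$-divisor such that $-(K_V+B)$ is ample. Then the locus where
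$(V,B)$ is not klt is connected.
\end{prop}

\section{Newton polytopes and finiteness of weights}

\begin{lem}\label{cube}
Let $f$ be a non-degenerate weighted homogeneous polynomial which
defines an exceptional singularity $(X,0)\subset(\bC^n,0)$. Then
\begin{enumerate}
\item[(i)] $\Delta(f)$ meets the cube $[0,1]^n$;
\item[(ii)] no face of $\Delta(f)$ of dimension $\le n-2$ meets this
cube.
\end{enumerate}
Hence $\dim\Delta(f)=n-1$, and the only face of $\Delta(f)$ meeting the
cube is $\Delta(f)$ itself.
\end{lem}

\begin{proof}
No $x_i$ divides $f$, because otherwise the normal variety $X$ would be
a hyperplane, which is not exceptional. So \ref{toric} applies, and $f$
is not a monomial. A weight $\bp$ of $f$ gives a $\bC^*$-action which
preserves all strata of $\sum D_\bq|_{X'}$. The images of the closed
strata in $X$ are closed and invariant, so they contain $0$.

(i) This is the usual Newton polyhedron test, and we recall the
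argument. We must show that $\bl\in\Gamma_+(f)$, that is,
$\langle\bq,\bl\rangle\ge\bq(f)$ for the primitive normal $\bq$ of each
facet of $\Gamma_+(f)$. Such a $\bq$ spans a ray of $\Sigma$. If $f_\bq$
is a monomial, the facet is parallel to a coordinate hyperplane, so
$\bq=\be_i$ and $\bq(f)=0$. Otherwise $D_\bq$ meets $X'$, and since $X$
is lc the inequality follows from \eqref{disc} with $u=\bl$.

(ii) Suppose that a face $F$ of dimension $\le n-2$ meets the cube, and
take a rational point $u$ of the intersection. If $F$ is a vertex,
replace it by an edge through it; this is allowed since $n\ge3$. The
divisor $B_u$ is effective, and $(X,B_u)$ is lc by \eqref{disc}, because
$u\in\Delta(f)$.

The normal cone of $\Delta(f)$ at $F$ has dimension $n-\dim F\ge2$ and
contains the interior point $\bp$ of $\bR^n_{\ge0}$. Its intersection
with $\bR^n_{\ge0}$ therefore has dimension $\ge2$. This intersection is
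a union of cones of $\Sigma$, so it contains a $2$-dimensional cone of
$\Sigma$, with generators $\bq$, $\bq'$ say. The polynomial
$f_{\bq+\bq'}$ includes the terms at all vertices of $F$, so it is not a
monomial. Thus $D_\bq$ and $D_{\bq'}$ meet on $X'$. As $u\in F$, the
discrepancy \eqref{disc} is $-1$ for both. By \ref{two}, $(X,0)$ is not
exceptional, a contradiction.
\end{proof}

\begin{thm}[cf. {\cite[Theorem 4.5]{IP}}]\label{finite}
Fix $n$, and let $f$ run over the non-degenerate weighted homogeneous
polynomials defining exceptional singularities in $(\bC^n,0)$, canonical
or not. Then only finitely many sets $M(f)$, and only finitely many
weights, occur.
\end{thm}

\begin{proof}
Since $\dim\Delta(f)=n-1$, the set $M(f)$ determines the weight. Suppose
that there is a sequence $f_k$ with pairwise distinct sets $M_k=M(f_k)$.
By a diagonal argument we may assume that each $m\in\bZ^n_{\ge0}$ lies
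either in almost all $M_k$ or in only finitely many. Let $M$ be the set
of points of the first kind. Then
\[
N_k:=\inf\{\langle\bl,m\rangle\mid m\in M_k\setminus M\}
\longrightarrow\infty .
\]
The affine hull of $M$ is spanned by finitely many points of $M$, and
these lie in a single $M_k$. Hence some weight $\bp$ is constant on $M$.
It follows that $M$ is finite and that $M\subset M_k$ for $k\gg0$. Since
$N_k\to\infty$, for $k\gg0$ the minimum of $\bp$ on $M_k$ is attained
exactly on $M$, provided that $M\ne\varnothing$.

By Lemma~\ref{cube}(i) the cube contains a convex combination
$\sum_{m\in M_k}\lambda_{k,m}m$. Adding up its coordinates gives
$\sum_{m\notin M}\lambda_{k,m}\le n/N_k\to0$. So $M\ne\varnothing$, and
any limit point of the partial sums $\sum_{m\in M}\lambda_{k,m}m$ lies
in $\conv M\cap[0,1]^n$. Thus, for $k\gg0$, the face of $\Delta(f_k)$
cut out by $\bp$ meets the cube. By Lemma~\ref{cube} this face is all of
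$\Delta(f_k)$. So $M_k=M$ for all $k\gg0$, a contradiction.
\end{proof}

\section{Weighted blow-ups and a criterion for exceptionality}
The material of this section is known in substance; see
\cite[Theorem 4.9]{Pr} for the criterion and \cite[Lemma 2.5]{Zh} for
the blow-up. We give direct proofs.

\begin{say}\label{charts}
Let $(X,0)$ be defined by a power series $f$. Let $\bp$ be a weight such
that $X_\bp=\{f_\bp=0\}$ is canonical and is not a coordinate
hyperplane, and put $A=\langle\bp,\bl\rangle-\bp(f)>0$. For a power
series $h$ write
\[
\tilde h(x,t)=t^{-\bp(h)}h(t^{p_1}x_1,\dots,t^{p_n}x_n),
\qquad\text{so that}\quad \tilde h(x,0)=h_\bp(x).
\]
Let $Y\to X$ be the weighted blow-up with weight $\bp$. Its exceptional
divisor is $S=(X_\bp\setminus0)/\bC^*$. The charts of $Y$ are the
quotients of $U_i=\{\tilde f=0,\ x_i=1\}$ by cyclic groups of order
$p_i$, which act freely in codimension one. The preimage of $S$ in $U_i$
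is $Z_i=\{t=0\}=X_\bp\cap\{x_i=1\}$.

The action map $\bC^*\times Z_i\to X_\bp$ is \'etale with image
$\{x_i\ne0\}$. So a $\bC^*$-invariant pair on $X_\bp\setminus0$ is klt
(resp.\ lc) exactly when its restrictions to all $Z_i$ are. In
particular $Z_i$ is klt, so near $Z_i$ the variety $U_i$ is normal and
$(U_i,Z_i)$ is plt. Under a finite crepant map, log discrepancies are
multiplied by ramification indices \cite[proof of 5.20]{KM}. Hence
$(Y,S)$ is plt, that is, $Y\to X$ is a \textsl{plt blow-up}.

An effective $\bQ$-Cartier divisor on $(X,0)$ has the form $D=c\dv h$.
Subtracting multiples of $f$ from $h$, we may assume that
$f_\bp\nmid h_\bp$; the process stops by Krull's intersection theorem.
The generator $dx_1\wedge\dots\wedge dx_n/df$ of $\omega_X$ pulls back
to $t^{A-1}$ times a generator of $\omega_{U_i}$. So the pull-back of
$K_X+D$ to $U_i$ is
\begin{equation}\label{chart}
K_{U_i}+c\dv\tilde h+\bigl(1-A+c\,\bp(h)\bigr)Z_i .
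\end{equation}
\end{say}

\begin{prop}\label{criterion}
In the situation of \ref{charts}, $(X,0)$ is exceptional if and only if
the pair $(X_\bp\setminus0,\frac A\delta\dv g)$ is klt for every nonzero
homogeneous $g\in\bC[X_\bp]$ of degree $\delta>0$.
\end{prop}

\begin{proof}
Assume the condition, and let $(X,D)$ be lc with $D=c\dv h$ as above.
By \eqref{chart}, $c\,\bp(h)\le A$. So $(Z_i,c\dv h_\bp)$ is klt, and
$(U_i,Z_i+c\dv\tilde h)$ is plt near $Z_i$. By \eqref{chart} again, no
divisor other than $S$ has discrepancy $-1$.

Conversely, suppose that the condition fails for $g$, and let
$c\le A/\delta$ be the lc threshold of $g$ on $X_\bp\setminus0$. Let
$g'$ be a general homogeneous polynomial of degree
$\delta'=p_1\cdots p_n$, and define $c'\ge0$ by $c\delta+c'\delta'=A$.
By Bertini's theorem $c\dv g+c'\dv g'$ is lc and not klt on
$X_\bp\setminus0$. Lift $g$ to a homogeneous polynomial and let $D$ be
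the divisor on $X$ given by the same expression. Then $Z_i$ has
coefficient $1$ in \eqref{chart}. Multiplying $c$ and $c'$ by
$1-\varepsilon$ and applying Proposition~\ref{inv}, we see in the limit
that \eqref{chart} is lc near $Z_i$. So $(X,D)$ is lc. For some $i$ the
restriction of \eqref{chart} to $Z_i$ is not klt. On a log resolution
the proper transform of this $Z_i$ then meets another divisor of
discrepancy $-1$, and \ref{two} applies.
\end{proof}

Only the first half of this proof is used in \S 5. The following
consequence is not used later.

\begin{cor}[{\cite[Theorem 3.5]{IP}}]
Let $(X,0)$ be a canonical singular point defined by a non-degenerate
power series $f$. There is a weight $\bp$ such that $X_\bp$ is
canonical, the weighted blow-up of $X$ with weight $\bp$ is a plt
blow-up, and $(X,0)$ and $(X_\bp,0)$ are either both exceptional or both
non-exceptional.
\end{cor}

\begin{proof}
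By \eqref{can}, $\bl$ is an interior point of $\Gamma_+(f)$. So some
compact face contains a point $u$ with all $u_i<1$. Let $\bp$ be a
weight cutting out this face. Then
$\bq(f_\bp)\le\langle\bq,u\rangle<\langle\bq,\bl\rangle$ for all nonzero
$\bq\ge0$. Hence no $x_i$ divides $f_\bp$, and \eqref{pull}, applied to
$f_\bp$ and the point $\bl$, shows that $(\bC^n,X_\bp)$ is plt. Thus
$X_\bp$ is klt and Gorenstein, hence canonical. Now \ref{charts}
applies, and the condition in Proposition~\ref{criterion} is the same
for $X$ and for $X_\bp$.
\end{proof}

\section{Three-dimensional singularities of Brieskorn type}
This section is devoted to the classification.

\begin{thm}[cf. {\cite[Theorem 5.1]{IP}}]\label{Bri}
Let $X\subset\bC^4$ be a canonical singularity defined by
\[
f=x_1^{a_1}+x_2^{a_2}+x_3^{a_3}+x_4^{a_4},\qquad
a_1\le a_2\le a_3\le a_4 .
\]
Then $(X,0)$ is exceptional if and only if $1/a_1+1/a_2+1/a_3<1$ and the
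type $[a_1,a_2,a_3,a_4]$ is none of
\begin{equation}\label{three}
[2,3,7,7],\qquad[2,4,5,5],\qquad[3,3,4,4].
\end{equation}
Explicitly, the exceptional types are
\[
\begin{array}{ll@{\qquad\quad}ll}
{[2,3,7,d]},&8\le d\le41,&{[2,4,7,d]},&7\le d\le9,\\
{[2,3,8,d]},&8\le d\le23,&{[2,5,5,d]},&5\le d\le9,\\
{[2,3,9,d]},&9\le d\le17,&{[2,5,6,d]},&6\le d\le7,\\
{[2,3,10,d]},&10\le d\le14,&{[3,3,4,d]},&5\le d\le11,\\
{[2,3,11,d]},&11\le d\le13,&{[3,3,5,d]},&5\le d\le7,\\
{[2,4,5,d]},&6\le d\le19,&{[3,4,4,d]},&4\le d\le5.\\
{[2,4,6,d]},&6\le d\le11,&&
\end{array}
\]
Put $b_i=\gcd(a_i,\lcm_{j\ne i}a_j)$ and $b=\lcm(b_1,\dots,b_4)$. The
exceptional divisor of the plt blow-up and its different are
\begin{equation}\label{S}
\begin{gathered}
S=\{y_1^{b_1}+\dots+y_4^{b_4}=0\}\subset\bP(b/b_1,\dots,b/b_4),\\
\dif_S(0)=\sum(1-b_i/a_i)\{y_i=0\}.
\end{gathered}
\end{equation}
\end{thm}

\begin{remark*}
The type $[3,3,5,5]$ is left out of the statement of
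\cite[Theorem 5.1]{IP}. This is only a misprint: the type appears in
Table~2 of that paper and is shown there to be exceptional.
\end{remark*}

\subsection{Notation}
We rescale the grading so that $x_i$ has degree $w_i=1/a_i$. The ratio
$A/\delta$ in Proposition~\ref{criterion} does not change, and now
\[
A=w_1+w_2+w_3+w_4-1>0 .
\]
Call the type \textsl{admissible} if $w_1+w_2+w_3<1$ and it is not in
\eqref{three}. For an admissible type, $A<w_4$ and $a_1\in\{2,3\}$.

Let $\pi_l\colon X\to\bC^3$ be the projection which forgets $x_l$. It is
a cyclic cover of degree $a_l$, \'etale where $x_l\ne0$. If
$g\in\bC[X]$ is homogeneous of degree $\delta$, then $\pi_{l*}\dv g$ is
the divisor of the norm of $g$, which is a homogeneous polynomial of
degree $a_l\delta$.

\begin{lem}\label{necessary}
If $(X,0)$ is exceptional, then its type is admissible.
\end{lem}

\begin{proof}
If $w_1+w_2+w_3\ge1$, the face of $\Delta(f)$ spanned by $a_1\be_1$,
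$a_2\be_2$, $a_3\be_3$ contains the point $(1,1,1,0)/(w_1+w_2+w_3)$ of
the cube. This contradicts Lemma~\ref{cube}.

For the types \eqref{three} we have $a_3=a_4=a$ and
$w_1+w_2+\frac1{a-1}=1$. Replace $x_3$ by $x_3+\zeta x_4$, where
$\zeta^a=-1$. The new equation is non-degenerate, since each $f_\bq$
contains the term $x_1^{a_1}$ or $x_2^{a_2}$, or is a monomial, or is a
binary form without multiple factors. Its Newton polytope has a face
spanned by $a_1\be_1$, $a_2\be_2$ and $\be_3+(a-1)\be_4$. This face
contains $(1,1,\frac1{a-1},1)$, which again contradicts
Lemma~\ref{cube}.
\end{proof}

\begin{lem}\label{numbers}
For an admissible type, $a_lA<w_i+w_j$ whenever
$\{i,j,k,l\}=\{1,2,3,4\}$ and $l<k$.
\end{lem}

\begin{proof}
Put $s=1-w_1-w_2$, so that $a_3s>1$. We claim that
\begin{equation}\label{s}
(a_3-1)s\ge1,
\end{equation}
with equality only for $(a_1,a_2,a_3)=(2,3,7)$, $(2,4,5)$, $(3,3,4)$.
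For $(a_1,a_2)=(2,3)$, $(2,4)$, $(3,3)$ this holds because $1/s$ is the
integer $6$, $4$, $3$. For all other pairs either $s\ge3/10$ and
$a_3\ge5$, or $s\ge5/12$ and $a_3\ge4$, and the inequality is strict.

Let $\eta=w_3-w_4\ge0$. Then $A+\eta=2w_3-s$, and \eqref{s} says that
$A+\eta\le w_3(w_1+w_2)$. Multiplying by $a_1$, $a_2$, $a_3$ we obtain
\[
a_1(A+\eta)\le2w_3,\quad a_2(A+\eta)\le w_1+w_3,\quad
a_3(A+\eta)\le w_1+w_2 .
\]
Since the type is not in \eqref{three}, either these inequalities are
strict or $\eta>0$. As all $a_l\ge2$, in both cases
\[
a_1A<w_3+w_4,\qquad a_2A<w_1+w_4,\qquad a_3A<w_1+w_2 .
\]
For each $l$ the right-hand side is the least possible $w_i+w_j$.
\end{proof}

\begin{lem}\label{coefficients}
Let the type be admissible, and let $g\in\bC[X]$ be nonzero and
homogeneous of degree $\delta>0$. Then all coefficients of
$\frac A\delta\dv g$ are less than $1$.
\end{lem}

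\begin{proof}
Suppose that $N=\ord_Cg\ge\delta/A$ for a prime divisor $C$. Since
$A<w_4$, we get a contradiction once we show that $\delta\ge Nw_4$.

Let $\varphi(x_2,x_3,x_4)$ be the irreducible homogeneous equation of
$\pi_1(C)$. Then $\varphi^N$ divides the norm of $g$, so
\[
\deg\varphi\le a_1\delta/N\le a_1A<w_3+w_4 .
\]
The only nonconstant monomials in $x_2,x_3,x_4$ which can have such a
small degree are $x_2$, $x_3$ and the powers of $x_4$. Hence $\varphi$,
together with two of these variables, say $y$ and $z$, is a system of
coordinates on $\bC^3$. Modulo $\varphi$ we have
$f\equiv x_1^{a_1}+F(y,z)$.

If this polynomial is irreducible, then $C=\dv\varphi$. So $\varphi^N$
divides $g$ in $\bC[X]$, and $\delta\ge Nw_4$.

Otherwise it splits into factors linear in $x_1$, because
$a_1\in\{2,3\}$. So $C=\{\varphi=\psi=0\}$, where $\psi=x_1-\chi(y,z)$
is homogeneous. In the coordinates $\varphi,\psi,y,z$ on $\bC^4$ write
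\[
f\equiv\ell:=P(y,z)\,\varphi+Q(y,z)\,\psi\mod(\varphi,\psi)^2 .
\]
Here $P$ and $Q$ are coprime, since $X$ is smooth outside $0$. Among the
homogeneous polynomials representing $g$, choose one, $G$, whose order
$r$ in $(\varphi,\psi)$ is largest; note that always $rw_4\le\delta$.
The part $G_r$ of order $r$ is not divisible by $\ell$, for otherwise we
could raise $r$ by subtracting a multiple of $f$. By Gauss's lemma,
$G_r$ is nonzero in $\bC(y,z)[\varphi,\psi]/(\ell)$, which is the
associated graded ring of $\mathcal O_{X,C}$. Therefore $r=N$, and again
$\delta\ge Nw_4$.
\end{proof}

\begin{lem}\label{plane}
Give the coordinates of $\bC^2$ positive rational degrees $\alpha$,
$\beta$. Let $B=\sum c_\kappa\{h_\kappa=0\}$ be a sum of distinct
irreducible curves, where $0\le c_\kappa<1$ and the $h_\kappa$ need not
be homogeneous. If $\sum c_\kappa\deg h_\kappa<\alpha+\beta$, then
$(\bC^2,B)$ is klt.
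\end{lem}

\begin{proof}
We may assume that $\alpha$, $\beta$ are coprime integers. Compactify
$\bC^2$ to $V=\bP(1,\alpha,\beta)$, with the curve $L$ at infinity. The
divisor $-(K_V+L+\overline B)$ has degree
$\alpha+\beta-\sum c_\kappa\deg h_\kappa>0$, so the non-klt locus of
$(V,L+\overline B)$ is connected by Proposition~\ref{conn}. This locus
is the union of $L$ and a finite set. Hence it equals $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bri}]
By Lemma~\ref{necessary}, admissibility is necessary. Assume that the
type is admissible, and let $D=\frac A\delta\dv g$ with $g$ as in
Lemma~\ref{coefficients}. By Proposition~\ref{criterion} it is enough to
show that $(X,D)$ is klt at each point $\xi\ne0$.

At least two coordinates of $\xi$ are nonzero, say $\xi_l$ and $\xi_k$
with $l<k$. Let $i$, $j$ be the other indices. By
Lemma~\ref{coefficients} the largest coefficient $\theta$ of $D$ is less
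than $1$. Let $B$ be obtained from $\pi_{l*}D$ by lowering to $\theta$
every coefficient which exceeds $\theta$. Since
$D\le\pi_l^*\pi_{l*}D$ and no coefficient of $D$ exceeds $\theta$, we
still have $D\le\pi_l^*B$.

The divisor $B$ is $\bC^*$-invariant, its coefficients are less than
$1$, and its degree is at most $a_lA<w_i+w_j$ by Lemma~\ref{numbers}.
The action map $\bC^*\times\{x_k=1\}\to\bC^3$ is \'etale with image
$\{x_k\ne0\}$. So Lemma~\ref{plane} applies to the restriction of $B$ to
the plane $\{x_k=1\}$, and shows that $(\bC^3,B)$ is klt at
$\pi_l(\xi)$. As $\pi_l$ is \'etale at $\xi$, the pair $(X,D)$ is klt at
$\xi$. Thus $(X,0)$ is exceptional.

The explicit list consists of the solutions of
$0<1-w_1-w_2-w_3<w_4$ with $a_1\le\dots\le a_4$, the three types
\eqref{three} being removed.

It remains to prove \eqref{S}. The weight of $f$ is given by
$p_i=\lcm(a_1,\dots,a_4)/a_i$. The numbers
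$m_i:=\gcd_{j\ne i}p_j=a_i/b_i$ are pairwise coprime, and $m_i$ is prime
to $p_i$. So a monomial whose $\bp$-degree is divisible by
$m_1m_2m_3m_4$ is a monomial in the $y_i=x_i^{m_i}$. This gives the
equation of $S=\operatorname{Proj}\bC[X]$. The group $\bC^*$ acts freely
where all $x_i\ne0$, and its stabilizer at a general point of
$X\cap H_i$ has order $m_i$. By \ref{charts}, $K_S+\dif_S(0)$ pulls back
to the canonical divisor on every $Z_j$. The Hurwitz formula now gives
$\dif_S(0)=\sum(1-1/m_i)\{y_i=0\}$.
\end{proof}

\begin{remark*}
The two tables of \cite{IP} record the pairs \eqref{S} type by type. If
some $b_k=1$, then eliminating $y_k$ identifies $S$ with a weighted
projective plane; this is Table~1. Otherwise the exponents split into
two pairs, each with a common factor. (The only alternative is that one
exponent shares a factor with each of three pairwise coprime ones, and
this does not happen in the list.) Both corresponding binomials are then
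reducible, so $S$ contains two disjoint curves and $\rho(S)>1$; this is
Table~2.
\end{remark*}

\end{document}
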